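\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem*{classthm}{Classification Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\amG}{\mathscr G}
\newcommand{\LL}{\mathbf L}
\newcommand{\sg}{\varsigma}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\tGamma}{\widetilde\Gamma}

\begin{document}

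\title{Finite and linear completions of Curtis-Tits amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blok and Hoffman classified the Curtis-Tits amalgams over a field $k$ whose diagram is simply-laced and has no triangles. In type $\widetilde A_{n-1}$ they realized these by matrices, and found many finite classical groups among the quotients.

Here we determine, for an arbitrary diagram, when finite or linear quotients exist. To each amalgam we attach a signed Cartan matrix. If it is of finite size and positive semidefinite, then the standard completion is residually linear, hence residually finite when $k$ is finite. Otherwise the amalgam has no non-trivial finite-dimensional representation over any field. The second statement is proved for all amalgams over infinite fields, and over finite fields for all amalgams that are not twisted by field automorphisms.
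\end{abstract}
\maketitle

\section{Introduction}
The theorem of Curtis and Tits recovers a group of Lie type from the amalgam of its Levi subgroups of rank at most two. Abramenko and M\"uhlherr~\cite{AM} extended it to Kac-Moody groups. Blok and Hoffman~\cite{BH1} reversed the point of view and studied all amalgams that look locally like these, without assuming an ambient group.

Let $k$ be a field with at least $4$ elements, and let $\Gamma$ be a finite connected simply-laced diagram without triangles, with node set $I$. A Curtis-Tits amalgam over $k$ has a group $\SL_2(k)$ for each node and a group $\SL_3(k)$ for each edge, and non-adjacent nodes commute. Write $\tau$ for the transpose-inverse map. With the conventions of~\cite{BH1,BH2} one has the following.

\begin{classthm}[Blok--Hoffman]
The Curtis-Tits amalgams over $k$ with diagram $\Gamma$ are parametrized by the homomorphisms $\Theta\colon\pi_1(\Gamma)\to\langle\tau\rangle\times\Aut(k)$.
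\end{classthm}

If the image of $\Theta$ lies in $\Aut(k)$, the amalgam is called orientable and its completion is of Kac-Moody type. Over a finite field, such a group has no non-trivial finite quotient unless $\Gamma$ is spherical or affine, by the work of Caprace and R\'emy~\cite{CR}.

Non-orientable amalgams behave differently. For $\Gamma=\widetilde A_{n-1}$ they are realized in~\cite{BH2} by unitary groups over Laurent polynomials, whose finite quotients give expanders~\cite{BHV}. For general $\Gamma$ they are realized inside the fixed group of an involution of a Kac-Moody group~\cite{BH3,BH4}. In~\cite{BH4} it is shown, using~\cite{CH}, that over finite fields these groups are acylindrically hyperbolic when $\Gamma$ is not a cycle, and finite quotients are exhibited in some examples.

This leaves two questions. Which Curtis-Tits amalgams occur in a finite or linear group? And when one does, how much of its completion do such quotients detect?

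\subsection{Main results}
The paper is organized around a single matrix, which is introduced in Section~\ref{sec:ct}. Let $H\le\Aut(k)$ be the projection of the image of $\Theta$, and let $\hGamma\to\Gamma$ be the corresponding covering. The other component of $\Theta$ gives each edge of $\hGamma$ a sign. The \emph{signed Cartan matrix} $C$ is the Cartan matrix of $\hGamma$, with $-1$ replaced by $+1$ on the negative edges.

We say that the amalgam is of \emph{positive type} if $H$ is finite and $C$ is positive semidefinite. We call it \emph{signed} if $H=1$. Over a prime field every amalgam is signed.

In Section~\ref{sec:ct} we also describe, for finite $H$, the \emph{standard completion}. It lies in the fixed group $\LL^\theta$ of an involution $\theta$ of a centre-free Kac-Moody group $\LL$. For signed amalgams this is the completion studied in~\cite{BH3,BH4}, where it is shown that, under mild conditions on $k$, the universal completion is a central extension of it.

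In Section~\ref{sec:positive} we construct representations of $\LL^\theta$ on quotients of a lattice vertex algebra. Call a group \emph{residually linear over $k$} if each non-trivial element acts non-trivially in some finite-dimensional $k$-representation.

\begin{mainthm}\label{thm:positive}
If $\amG$ is a Curtis-Tits amalgam of positive type, then $\LL^\theta$, and with it the standard completion of $\amG$, is residually linear over $k$. In particular these groups are residually finite if $k$ is finite.
\end{mainthm}

The converse takes up Sections~\ref{sec:diagrams} and~\ref{sec:negative}. Over finite fields it rests on a combinatorial fact, Proposition~\ref{prop:diagrams}: a signed diagram without triangles whose Cartan matrix is not positive semidefinite contains an orientable affine subdiagram.

\begin{mainthm}\label{thm:negative}
Let $\amG$ be a Curtis-Tits amalgam that is not of positive type. Suppose that $k$ is infinite or that $\amG$ is signed. Then every finite-dimensional representation of the universal completion of $\amG$, over any field, is trivial. In particular this group has no non-trivial finite quotient.
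\end{mainthm}

We do not settle the converse of Theorem~\ref{thm:positive} in the one remaining case, where $k$ is finite and $H\ne1$.

\subsection{Applications: amalgams inside finite groups}
The two theorems, together with Proposition~\ref{prop:chevalley}, show that a single finite quotient forces residual finiteness.

\begin{corollary}
For a signed Curtis-Tits amalgam $\amG$ over a finite field $k$ the following are equivalent.
\begin{enumerate}
\item $\amG$ has a non-trivial finite completion.
\item $C$ is positive semidefinite.
\item $\amG$ has a completion, formed by root subgroups $\SL_2(k)$, in a Chevalley group over $k$ of type $A$, $D$ or $E$.
\item The standard completion of $\amG$ is residually finite.
\end{enumerate}
\end{corollary}

For example, let $\Gamma$ be a pentagon with one negative edge, to which a path of $r$ further nodes is attached. Then $\det C=4-r$. The standard completion is residually finite for $r\le4$, and it has no non-trivial finite quotient for $r\ge5$. For $r=5$ every orientable subdiagram is spherical or affine, so the absence of finite quotients does not follow by applying~\cite{CR} to a subdiagram. A square with one negative edge, with paths of any lengths attached at two opposite corners, is always of positive type. This gives residually finite Curtis-Tits groups of arbitrarily large rank with non-affine diagram.

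\subsection{Related work}
The Lie algebra analogues of signed amalgams are Slodowy's generalized intersection matrix algebras~\cite{Sl,Be}. For a cycle their finite-dimensional representations were studied by Gao and Xia~\cite{GX}. For the fixed algebra of the Chevalley involution, residual finite-dimensionality was raised as a question, and proved in the affine case, in~\cite{KKLN}.

Several ideas below come from elsewhere. The action of a Kac-Moody group on an integral lattice vertex algebra is due to Borcherds~\cite{Bo}. Our quotients of this algebra are modelled on twisted modules~\cite{FLM} and twisted Zhu algebras~\cite{DLM}. Lemma~\ref{lem:centre} is an elementary function field version of a phenomenon discovered by Deligne~\cite{De}. The argument for infinite fields is close to Caprace's non-linearity proof in~\cite{Cap}. Lists of diagrams related to those of Section~\ref{sec:diagrams} appear in~\cite{Car,MS,Se}, but we do not use them.

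\section{Curtis-Tits groups}\label{sec:ct}
\subsection{Amalgams and signed diagrams}
The group $\langle\tau\rangle\times\Aut(k)$ acts on $\SL_2(k)$ and $\SL_3(k)$. Call a pair $(\phi,\phi')$ of homomorphisms from $\SL_2(k)$ to a group $G$ \emph{standard} if some homomorphism $\SL_3(k)\to G$ restricts to $\phi$ on the upper left block and to $\phi'$ on the lower right block. In that case $(\phi',\phi)$ is standard, and so is $(\phi\delta,\phi'\delta)$ for each $\delta\in\langle\tau\rangle\times\Aut(k)$.

\begin{definition}
For adjacent $i,j\in I$ let $\delta_{ij}\in\langle\tau\rangle\times\Aut(k)$ be given, with $\delta_{ji}=\delta_{ij}^{-1}$. The corresponding \emph{Curtis-Tits amalgam} $\amG$ is the amalgam whose completions are the groups generated by the images of homomorphisms $\phi_i$ $(i\in I)$ on $\SL_2(k)$ such that
\begin{enumerate}
\item[(CT1)] the images of $\phi_i$ and $\phi_j$ commute if $i\ne j$ are not adjacent;
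\item[(CT2)] the pair $(\phi_i,\phi_j\delta_{ji})$ is standard if $i$ and $j$ are adjacent.
\end{enumerate}
\end{definition}

The map $\Theta$ multiplies the $\delta_{ij}$ along closed paths. Replacing each $\phi_i$ by $\phi_i\gamma_i$ replaces $\delta_{ij}$ by $\gamma_i^{-1}\delta_{ij}\gamma_j$, so we may assume that $\delta_{ij}=1$ on a spanning tree. Let $\sigma_{ij}$ be the component of $\delta_{ij}$ in $\Aut(k)$. Put $\sg_{ij}=-1$ if $\delta_{ij}$ involves $\tau$, and $\sg_{ij}=1$ otherwise. Then $H$ is generated by the $\sigma_{ij}$. The diagram $\hGamma$ has node set $I\times H$, and $(i,h)$ is joined to $(j,h\sigma_{ij})$ by an edge of sign $\sg_{ij}$.

A \emph{signed diagram} is a diagram with signs $\sg_{ij}$ on its edges. Its Cartan matrix has entries $c_{ii}=2$, $c_{ij}=-\sg_{ij}$ for adjacent nodes, and $c_{ij}=0$ otherwise. \emph{Switching} at $i$ reverses the signs of all edges at $i$. This changes neither the signed amalgam nor the signature of the Cartan matrix. A signed diagram is \emph{orientable} if the signs along every cycle have product $1$, that is, if all signs can be made positive by switching. Subdiagrams are always induced.

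In a completion we write
\[
d_i(a)=\phi_i\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad
x_i(c)=\phi_i\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
n_i=\phi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:collapse}
If some $\phi_i$ kills a non-central element, then the completion is trivial.
\end{lemma}
\begin{proof}
As $|k|\ge4$, the groups $\SL_2(k)$ and $\SL_3(k)$ are quasisimple. Hence $\phi_i$ is trivial, and so is $\phi_j$ for each neighbour $j$ of $i$. Now use that $\Gamma$ is connected.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $H$ be finite, and let the maps $\phi_{(i,h)}$ define a completion of the signed amalgam with diagram $\hGamma$. Then the maps $\phi_i(g)=\prod_{h\in H}\phi_{(i,h)}(hg)$ define a completion of $\amG$.
\end{lemma}
\begin{proof}
Distinct lifts of a node or of an edge of $\Gamma$ are disjoint and not adjacent. So the $\phi_i$ are homomorphisms satisfying (CT1), and (CT2) may be checked on each lift of an edge separately. There it holds by the definition of $\hGamma$.
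\end{proof}

\subsection{Two completions}\label{sub:standard}
Suppose first that $\amG$ is signed. Let $\tGamma$ have node set $I\times\{+,-\}$, where $(i,a)$ is joined to $(j,b)$ if $i,j$ are adjacent and $ab=\sg_{ij}$. Put $\pi(i,a)=(i,-a)$.

Let $G$ be the simply connected split Kac-Moody group over $k$ with diagram $\tGamma$, in the sense of Tits~\cite{Ti,Mar}. It is generated by the images of homomorphisms $\varphi_v\colon\SL_2(k)\to G$. Its centre consists of the elements of the torus on which all roots are trivial. Put $\LL=G/Z(G)$, and let $\theta$ be the involution of $\LL$ with $\theta\varphi_v=\varphi_{\pi v}\tau$. Each edge of $\Gamma$ lifts to two non-adjacent edges of $\tGamma$. Hence the maps
\[
\phi_i(g)=\varphi_{(i,+)}(g)\,\varphi_{(i,-)}(\tau g)
\]
define a non-trivial completion of $\amG$ inside $\LL^\theta$. This is the \emph{standard completion}. If $H$ is finite but not trivial, we carry out the construction for $\hGamma$ and then apply Lemma~\ref{lem:descent}.

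\begin{proposition}\label{prop:chevalley}
A signed amalgam of positive type has a completion, formed by root subgroups $\SL_2(k)$, in a simply connected Chevalley group over $k$ of type $A$, $D$ or $E$.
\end{proposition}
\begin{proof}
The quotient of $\ZZ^I$ by the radical of $C$ is an indecomposable positive definite lattice, generated by vectors $\beta_i$ of norm $2$ with Gram matrix $C$. So it is a root lattice of type $A$, $D$ or $E$. Let $\phi_i$ be a root homomorphism for $\beta_i$ in the corresponding group. Orthogonal roots give commuting subgroups. For adjacent $i,j$, the roots $\beta_i$ and $\sg_{ij}\beta_j$ form a basis of a subsystem of type $A_2$, which gives (CT2).
\end{proof}

\section{Amalgams of positive type}\label{sec:positive}
By the definition of the standard completion, it suffices to prove Theorem~\ref{thm:positive} for signed amalgams. Throughout this section $\amG$ is signed and $C$ is positive semidefinite.

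\subsection{The lattice vertex algebra}
Let $Q=\bigoplus_v\ZZ\alpha_v$ be the root lattice of $\tGamma$, with its usual form $(\ ,\ )$. Define an isometry of $Q$ by $\theta\alpha_v=-\alpha_{\pi v}$. For $\lambda=\sum m_v(\lambda)\alpha_v$ define $\bar\lambda\in\ZZ^I$ by $\bar\lambda_i=m_{(i,+)}(\lambda)-m_{(i,-)}(\lambda)$. The kernel of $\lambda\mapsto\bar\lambda$ is $Q_-=(1-\theta)Q$. Put
\[
\langle\lambda,\mu\rangle=(\lambda,\mu+\theta\mu)={}^t\bar\lambda\,C\,\bar\mu,\qquad q(\lambda)=\tfrac12\langle\lambda,\lambda\rangle .
\]
Then $q$ takes values in the non-negative integers, and $(\lambda,\theta\lambda)$ is always even.

Orient the edges of $\Gamma$ and lift the orientation to $\tGamma$. Let $\epsilon\colon Q\times Q\to\{\pm1\}$ be bimultiplicative, with $\epsilon(\alpha_u,\alpha_v)=-1$ exactly when $u=v$ or $u\to v$. Then $\epsilon$ is $\theta$-invariant, and $\epsilon(\theta\mu-\mu,\lambda)=(-1)^e$ with $e=\sum_i\bar\mu_i\bar\lambda_i+\sum_{i\to j}\bar\mu_i\bar\lambda_j$. Therefore
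\begin{equation}\label{eq:eps}
\epsilon(Q_-,Q_-)=1,\qquad \epsilon(\theta\mu-\mu,\mu)=(-1)^{q(\mu)}.
\end{equation}

Let $S$ be the polynomial ring over $\ZZ$ in variables $h_{v,r}$ of degree $r$ $(r\ge1)$. Put
\[
H_\lambda(x)=\prod_v\Bigl(1+\sum_{r\ge1}h_{v,r}x^r\Bigr)^{m_v(\lambda)},\qquad V=\bigoplus_{\lambda\in Q}Se^\lambda,
\]
and give $e^\lambda$ degree $(\lambda,\lambda)/2$. A \emph{divisor} is a finite formal sum $D=\sum_i\lambda_i[x_i]$, where $\lambda_i\in Q$ and the $x_i$ are variables, or power series without constant term. We write
\[
|D|=\sum_i\lambda_i,\qquad \Phi(D)=\prod_iH_{\lambda_i}(x_i)\,e^{|D|}.
\]
The coefficients of the series $\Phi(D)$ span $V$.

The group $V$ is Borcherds' integral form of the lattice vertex algebra of $Q$ (see~\cite{Bo,FLM}). For $D$ as above and $E=\sum_j\mu_j[u_j]$, its vertex operators are given by
\begin{equation}\label{eq:Y}
Y(\Phi(E),y)\Phi(D)=\epsilon(|E|,|D|)\prod_{i,j}(y+u_j-x_i)^{(\mu_j,\lambda_i)}\;\Phi\Bigl(D+\sum_j\mu_j[y+u_j]\Bigr),
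\end{equation}
expanded in non-negative powers of the $u_j$ and $x_i$. The rule $\Phi(D)\mapsto\Phi(\theta D)$ defines an automorphism $\theta$ of $V$. We put $V_k=V\otimes k$.

\begin{lemma}\label{lem:action}
The group $\LL$ acts faithfully on $V_k$ by degree-preserving automorphisms of the vertex algebra, and $\LL^\theta$ commutes with $\theta$.
\end{lemma}
\begin{proof}
We use the following facts from~\cite{Bo}. The operators $e_v=\Res_yY(e^{\alpha_v},y)$ and $f_v=-\Res_yY(e^{-\alpha_v},y)$ are locally nilpotent derivations of degree $0$. They satisfy the Chevalley-Serre relations of $\tGamma$, the space $Se^\lambda$ has weight $\lambda$, and their divided powers preserve $V$.

Thus the complex Kac-Moody group acts on $V\otimes\mathbb C$. On each vector of $V$, the defining relations of $G$ become identities between Laurent polynomials with integer coefficients. They hold over $\mathbb C$, hence over $k$. So $G$ acts on $V_k$ by automorphisms. As $\theta e_v\theta=-f_{\pi v}$, conjugation by $\theta$ induces the involution of Subsection~\ref{sub:standard}.

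Suppose that $g$ acts trivially, and let $g=unu'$ be its Bruhat decomposition. Then $n$ acts as the positive unipotent element $u^{-1}u'^{-1}$, which sends $e^\lambda$ to $e^\lambda$ plus terms of higher weight. So the image of $n$ in the Weyl group fixes every $\lambda\in Q$, and is trivial. Hence $g$ lies in the positive Borel subgroup, and by symmetry in the negative one. So $g$ lies in the torus, where the kernel of the action is exactly $Z(G)$.
\end{proof}

Let $R=\{2\zeta\mid\zeta\in Q,\ (\zeta,Q)=0\}$. For $\zeta\in R$, formula~\eqref{eq:Y} shows that the shift $se^\lambda\mapsto se^{\lambda+\zeta}$ commutes with all vertex operators. Hence $V_k$ is a module over the group algebra $k[R]$, and $\LL$ acts $k[R]$-linearly.

\subsection{The dual of $V$}
For $\phi\in V_k^*$ write $\phi(D)=\phi(\Phi(D))$, and let $\phi_\lambda$ be the restriction of $\phi$ to $Se^\lambda$, viewed as a functional on $S$. The ring $S$ is a tensor product of rings of symmetric functions, and these are self-dual Hopf algebras~\cite[I.4--5]{Mac}. In our notation this means the following. The space $V_k^*$ is a commutative ring under $(\phi\psi)(D)=\phi(D)\psi(D)$, and
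\[
V_k^*=\prod_{\lambda\in Q}k[[c_{v,r}]].
\]
Here each factor is the completion of a polynomial ring with respect to $\deg c_{v,r}=r$, and the series $c_v(t)=1+\sum_{r\ge1}c_{v,r}t^r$ takes the value $\prod_i(1-x_it)^{m_v(\lambda_i)}$ on $D$.

Now consider
\[
\Omega(D)=\prod_{i<j}(1-x_i-x_j)^{(\theta\lambda_i,\lambda_j)}\prod_i(1-2x_i)^{(\theta\lambda_i,\lambda_i)/2}.
\]
Its logarithm is $\frac12\sum_{i,j}(\theta\lambda_i,\lambda_j)\log(1-x_i-x_j)$, a series in the power sums $\sum_im_v(\lambda_i)x_i^r$ $(r\ge0)$. So $\Omega$ defines a functional on $V\otimes\QQ$. It is integral on $V$, because $\Omega(D)$ has integer coefficients. It therefore defines an element of $V_k^*$. This element is a unit, since each component has constant term $1$.

\subsection{The filtration $F_n$}
Let $\mathcal A=k[y,y^{-1},(1-y)^{-1}]\subseteq k((y))$. The degree of a rational function is the degree of its numerator minus that of its denominator. For $\phi\in V_k^*$ and $a,b\in V_k$, with $a$ homogeneous, put
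\[
\phi_{a,b}(y)=(1-2y)^{\deg a}\,\phi\bigl(Y(a,y)b\bigr)\in k((y)).
\]

\begin{definition}
For $n\ge0$ let $F_n$ be the space of those $\phi\in V_k^*$ such that, for all such $a$ and $b$,
\begin{enumerate}
\item[(F1)] $\phi_{a,b}$ lies in $\mathcal A$ and has degree at most $n$;
\item[(F2)] $\phi_{\theta a,b}(y)=\phi_{a,b}(1-y)$.
\end{enumerate}
Let $O_n\subseteq V_k$ be the annihilator of $F_n$.
\end{definition}

\begin{lemma}\label{lem:invariant}
The space $O_n$ is invariant under $\LL^\theta$ and $k[R]$, and $F_n$ is the full annihilator of $O_n$.
\end{lemma}
\begin{proof}
For $g\in\LL^\theta$ we have $(\phi g)_{a,b}=\phi_{ga,gb}$ and $g\theta a=\theta ga$. For $z\in k[R]$ we have $(\phi z)_{a,b}=\phi_{a,zb}$. This gives the first claim.

Given $a$ and $b$, choose $N$ such that $y^NY(a,y)b$ and $y^NY(\theta a,y)b$ are power series. The conditions on $(a,b)$ and $(\theta a,b)$ then say that $y^N(1-y)^N\phi_{a,b}$ and $y^N(1-y)^N\phi_{\theta a,b}$ are polynomials of degree at most $n+2N$, interchanged by $y\mapsto1-y$. These are linear equations, each involving finitely many values of $\phi$. So $F_n$ is the annihilator of a subspace, which gives the second claim.
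\end{proof}

The coefficients of $\Phi(E)$ are homogeneous, so we may apply $\phi_{a,b}$ coefficientwise.

\begin{lemma}\label{lem:formula}
Let $\phi=\Omega\psi$, $D=\sum\lambda_i[x_i]$ and $E=\sum\mu_j[u_j]$. Put $\lambda=|D|$, $\mu=|E|$ and $y_j=y+(1-2y)u_j$. Then
\[
\phi_{\Phi(E),\Phi(D)}(y)=\epsilon(\mu,\lambda)\,\Omega(D)\,\Omega(E)\,\Pi_E(y)\,(1-2y)^{q(\mu)}\,\psi\Bigl(D+\sum_j\mu_j[y_j]\Bigr),
\]
where
\[
\Pi_E(y)=\prod_{i,j}(y_j-x_i)^{(\mu_j,\lambda_i)}(1-y_j-x_i)^{(\theta\mu_j,\lambda_i)}.
\]
As a series in the $u_j$ and $x_i$, $\Pi_E^{\pm1}$ has coefficients in $\mathcal A$ of degree at most $\pm\langle\mu,\lambda\rangle$. Moreover $\Pi_{\theta E}(y)=\Pi_E(1-y)$ and $\Omega(\theta E)=\Omega(E)$.
\end{lemma}
\begin{proof}
Multiplying each coefficient $a$ of $\Phi(E)$ by $(1-2y)^{\deg a}$ replaces $u_j$ by $(1-2y)u_j$ and contributes a factor $(1-2y)^{(\mu,\mu)/2}$. Since $1-y_j-y_l=(1-2y)(1-u_j-u_l)$ for all $j,l$, we have
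\[
\Omega\Bigl(\sum_j\mu_j[y_j]\Bigr)=(1-2y)^{(\theta\mu,\mu)/2}\,\Omega(E).
\]
The formula now follows from~\eqref{eq:Y} and the definition of $\Omega$. The coefficients of $(y_j-x_i)^c$ and of $(1-y_j-x_i)^c$ lie in $\mathcal A$ and have degree at most $c$. Finally, the substitution $y\mapsto1-y$ sends $y_j$ to $1-y_j$.
\end{proof}

\subsection{The filtration separates vectors}
\begin{proposition}\label{prop:separate}
We have $\bigcap_nO_n=0$.
\end{proposition}
\begin{proof}
We first construct elements of $F_n$. Let $\mathscr P\subseteq V_k^*$ be the subalgebra generated by the coefficients of the series $p_v(t)$ defined by
\[
p_v(t)(D)=\prod_i(1-x_it)^{m_v(\lambda_i)}\bigl(1-(1-x_i)t\bigr)^{m_v(\theta\lambda_i)}.
\]
These coefficients do lie in $V_k^*$, because in the factor indexed by $\lambda$ we have
\begin{equation}\label{eq:p}
p_v(t)=(1-t)^{-m_{\pi v}(\lambda)}\;c_v(t)\;c_{\pi v}\bigl(t/(t-1)\bigr)^{-1}.
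\end{equation}
For $P\in\mathscr P$, the value $P(D)$ is a polynomial in the $x_i$ whose total degree is bounded by some $N$ depending only on $P$. It does not change when a term $\theta\mu[z]$ of $D$ is replaced by $\mu[1-z]$.

Fix $\nu_0\in Q$. Define $\chi\colon Q\to k$ by $\chi(\nu_0+\kappa)=\epsilon(\kappa,\nu_0)$ for $\kappa\in Q_-$, and by $\chi=0$ off this coset. We view $\chi$ as the element $D\mapsto\chi(|D|)$ of $V_k^*$. By~\eqref{eq:eps} we have $\chi(\nu+\kappa)=\epsilon(\kappa,\nu)\chi(\nu)$ for all $\nu\in Q$ and $\kappa\in Q_-$. Taking $\nu=\lambda+\mu$ and $\kappa=\theta\mu-\mu$ gives
\begin{equation}\label{eq:chi}
\epsilon(\theta\mu,\lambda)\,\chi(\lambda+\theta\mu)=(-1)^{q(\mu)}\,\epsil(\mu,\lambda)\,\chi(\lambda+\mu),
\end{equation}
where $\epsil=\epsilon$.

We claim that $\phi=\Omega\chi P$ lies in $F_n$ for $n=q(\nu_0)+N$. Apply Lemma~\ref{lem:formula}. Since $q(\mu)\ge0$, all coefficients of $\phi_{\Phi(E),\Phi(D)}$ lie in $\mathcal A$. They vanish unless $\lambda+\mu\in\nu_0+Q_-$. In that case their degree is at most
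\[
\langle\mu,\lambda\rangle+q(\mu)+N=q(\lambda+\mu)-q(\lambda)+N\le q(\nu_0)+N.
\]
This proves (F1). Condition (F2) follows from the last sentence of the lemma, the invariance of $P$, and~\eqref{eq:chi}.

Now let $0\ne b\in V_k$. Choose a finite set $X\subseteq Q$ and an integer $M\ge1$ such that $b\in\bigoplus_{\lambda\in X}S_{k,\le M}\,e^\lambda$. The dual of this space is the algebra
\[
B=\prod_{\lambda\in X}k[[c_{v,r}]]/(\text{terms of degree}>M),
\]
a finite product of finite-dimensional local algebras. We show that $\mathscr P$ maps onto $B$.

In the residue field of the factor $\lambda$, the series $p_v$ becomes $(1-t)^{-m_{\pi v}(\lambda)}$. These series determine $\lambda$. So the image of $\mathscr P$ separates the factors, and hence contains their identity elements. Modulo the square of the maximal ideal of the factor $\lambda$, equation~\eqref{eq:p} reads
\[
(1-t)^{m_{\pi v}(\lambda)}p_v(t)=1+\sum_{r=1}^Mc_{v,r}\,t^r-\sum_{r=1}^Mc_{\pi v,r}\Bigl(\frac t{t-1}\Bigr)^r .
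\]
The $2M$ series $t^r$ and $(t/(t-1))^r$ are linearly independent over $k$, as one sees from their poles. So the coefficients of the left hand side span a space containing each $c_{v,r}$. By Nakayama's lemma, $\mathscr P$ maps onto $B$.

Finally choose $\nu_0\in X$ such that $b$ has a non-zero component in $S_ke^{\nu_0}$. As $\Omega\chi$ is a unit in the factor $\nu_0$ of $B$, there is $P\in\mathscr P$ with $(\Omega\chi P)(b)\ne0$.
\end{proof}

\subsection{The quotients are finitely generated}
\begin{proposition}\label{prop:fg}
The $k[R]$-module $V_k/O_n$ is finitely generated.
\end{proposition}
\begin{proof}
Let $\phi=\Omega\psi\in F_n$. For $\lambda,\mu\in Q$ and $s\in S_k$ put
\[
g_\mu(y)=(1-2y)^{q(\mu)}\,\psi_{\lambda+\mu}\bigl(H_\mu(y)s\bigr)\in k[[y]].
\]
Apply Lemma~\ref{lem:formula} with $E=\mu[0]$, and divide by $\Omega(D)\Pi_E$. By (F1), $g_\mu$ lies in $\mathcal A$ and has degree at most $n-\langle\mu,\lambda\rangle$. By (F2),
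\begin{equation}\label{eq:g}
g_{\theta\mu}(y)=\pm g_\mu(1-y).
\end{equation}
Both $g_\mu$ and $g_{\theta\mu}$ are regular at $0$, so $g_\mu$ is also regular at $1$. Thus $g_\mu$ is a \emph{polynomial} of degree at most $n-\langle\mu,\lambda\rangle$. Note also that $g_\mu(0)=\psi_{\lambda+\mu}(s)$, and that $\phi_\nu=0$ if and only if $\psi_\nu=0$. We draw three conclusions.

(a) \emph{If $\phi_\nu=0$, then $\phi_{\nu+\kappa}=0$ for all $\kappa\in Q_-$.} Take $\lambda=\nu-\mu$ and evaluate~\eqref{eq:g} at $0$.

(b) \emph{There is a constant $c$, independent of $\phi$, such that $\phi_\nu=0$ whenever $q(\nu)>c$.} Write $\nu=2\mu+\eta$, with $\eta$ in a fixed set of representatives of $Q/2Q$, and take $\lambda=\mu+\eta$. Then $2\langle\mu,\lambda\rangle=q(\nu)-q(\eta)$. So $g_\mu=0$ as soon as $q(\nu)>2n+q(\eta)$.

(c) \emph{For fixed $\nu$, the functionals $\phi_\nu$ with $\phi\in F_n$ form a finite-dimensional space.} Take $\mu=\pm\alpha_v$, so that $q(\mu)=1$, and $\lambda=\nu-\mu$. We find $M\ge1$, independent of $\phi$, such that $\psi_\nu$ kills the ideal $J$ generated by the coefficients of $y^r$, $r>M$, in all the series $(1-2y)H_{\pm\alpha_v}(y)$. Over $S_k/J$, the two series belonging to $v$ are polynomials with constant term $1$ and product $(1-2y)^2$. Reversing their coefficients gives two monic factors of a monic polynomial over $k$. So these coefficients are integral over $k$. As they generate $S_k/J$, this algebra is finite-dimensional. Multiplication by $\Omega_\nu$ gives (c).

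If $q(\nu)=0$, then $\nu+\theta\nu$ is orthogonal to $Q$, because $C$ is semidefinite. In that case $4\nu=2(\nu+\theta\nu)+2(\nu-\theta\nu)\in R+Q_-$. Since $q$ is positive definite modulo its radical, there is a finite set $X$ with
\[
\{\nu\mid q(\nu)\le c\}\subseteq X+R+Q_-.
\]
By (c) there is a finite-dimensional subspace $U\subseteq V_k$ such that any $\phi\in F_n$ vanishing on $U$ has $\phi_\nu=0$ for all $\nu\in X$. Suppose that $\phi\in F_n$ vanishes on $k[R]U$. Applying the previous sentence to the $R$-translates of $\phi$, we get $\phi_\nu=0$ for all $\nu\in X+R$. Then $\phi=0$ by (a) and (b). By Lemma~\ref{lem:invariant} this means that $V_k=O_n+k[R]U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}
Let $1\ne g\in\LL^\theta$. By Lemma~\ref{lem:action} there is $b\in V_k$ with $gb\ne b$. By Proposition~\ref{prop:separate} there is $n$ such that $gb-b$ is non-zero in $N=V_k/O_n$. By Proposition~\ref{prop:fg}, $N$ is a finitely generated module over the finitely generated commutative algebra $k[R]$. Krull's intersection theorem gives a maximal ideal $\mathfrak m$ and an integer $j$ with $gb-b\notin\mathfrak m^jN$. Then $N/\mathfrak m^jN$ is a finite-dimensional representation of $\LL^\theta$ on which $g$ acts non-trivially. \qed

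\section{Diagrams without orientable affine subdiagrams}\label{sec:diagrams}
The aim of this section is to prove the following.

\begin{proposition}\label{prop:diagrams}
Let $\Gamma$ be a finite connected signed diagram without triangles. If no subdiagram of $\Gamma$ is both orientable and affine, then the Cartan matrix of $\Gamma$ is positive semidefinite.
\end{proposition}

For the rest of the section $\Gamma$ satisfies these hypotheses. By a \emph{cycle} we mean an induced cycle. Write $T(a,b,c)$ for the tree with one branch node and three legs, containing $a$, $b$ and $c$ further nodes. We have three basic facts.
\begin{enumerate}
\item[(P1)] Every subdiagram that is a tree is a Dynkin diagram. In particular nodes have degree at most $3$, and $\widetilde D_n$, $T(2,2,2)$, $T(1,3,3)$ and $T(1,2,5)$ do not occur.
\item[(P2)] Every cycle is non-orientable. This determines the signs up to switching. It also excludes a \emph{theta}, that is, a subdiagram formed by three disjoint paths between two non-adjacent nodes. Indeed, the signs of the three cycles of a theta have product $1$.
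\item[(P3)] Two adjacent nodes of degree $3$ lie on a common square. Otherwise they span $\widetilde D_5$ with their neighbours.
\end{enumerate}
By (P1) we may assume that $\Gamma$ has a cycle.

\subsection{Tails}
A \emph{tail} of length $r$ on a cycle $Z$ is an induced path of $r$ nodes outside $Z$, joined to $Z$ by just one edge, which starts at an end of the path. The node of $Z$ on this edge is the \emph{foot}. Two tails are \emph{independent} if they are disjoint and no edge joins them.

\begin{lemma}\label{lem:tails}
Let $Z$ be a cycle of length $m\ge5$.
\begin{enumerate}
\item A tail on $Z$ has length at most $4$ if $m=5$, and length $1$ if $m=6$ or $7$. There are no tails if $m\ge8$.
\item If $Z$ has two independent tails, then either $m=5$, the feet are not adjacent and both lengths are at most $2$, or $m=6$ and the feet are opposite.
\end{enumerate}
\end{lemma}
\begin{proof}
Deleting a node of $Z$ produces $T(r,i,j)$ for any $i,j\ge1$ with $i+j=m-2$. This gives (1). If one of the two arcs between the feet has at least $4$ edges, we find a subdiagram $\widetilde D_n$. This leaves the two stated positions. For $m=5$, tails of lengths $r$ and $s$ give $T(r,1,s+2)$, so $r\le2$. By symmetry $s\le2$.
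\end{proof}

\begin{lemma}\label{lem:unicyclic}
Proposition~\ref{prop:diagrams} holds if $\Gamma$ consists of a cycle $Z$ and independent tails.
\end{lemma}
\begin{proof}
In each diagram considered below, deleting a suitable node of $Z$ leaves a union of Dynkin diagrams. So it suffices to show that the determinant is non-negative. Eliminating a tail of length $r$ by a Schur complement lowers the diagonal entry at its foot by $r/(r+1)$.

Let $Z$ have length $m\ge5$. By Lemma~\ref{lem:tails} there are at most two tails. If the entries at two nodes at distance $d$ are lowered by $x$ and $x'$, the remaining determinant is $4-m(x+x')+d(m-d)xx'$. This equals $4$ when there are no tails. The maximal cases allowed by Lemma~\ref{lem:tails} are
\[
(m,d,x,x')=(7,\cdot,\tfrac12,0),\quad(6,3,\tfrac12,\tfrac12),\quad(5,\cdot,\tfrac45,0),\quad(5,2,\tfrac23,\tfrac23),
\]
with values $\frac12$, $\frac14$, $0$ and $0$.

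Let $Z$ be a square, with tails of lengths $r_1,\dots,r_4\ge0$ in cyclic order. With $a_i=1+1/(r_i+1)$, the remaining determinant is
\[
a_1a_2a_3a_4-(a_1+a_3)(a_2+a_4)+4.
\]
Whenever $r_i>0$, the tree $T(r_i,1+r_{i-1},1+r_{i+1})$ is a Dynkin diagram. So, up to symmetry, $(r_i)$ is bounded by one of
\[
(r,0,s,0),\quad(4,1,0,0),\quad(2,2,0,0),\quad(3,1,1,0),\quad(1,1,1,1).
\]
The values are $4(a_1-1)(a_3-1)$, $0$, $0$, $0$ and $\frac1{16}$.
\end{proof}

\subsection{Chains of cycles}
\begin{lemma}\label{lem:chain}
Proposition~\ref{prop:diagrams} holds if no node outside a cycle has two or more neighbours on that cycle.
\end{lemma}
\begin{proof}
Let $Z$ be a cycle and $K$ a component of $\Gamma-Z$. Suppose that $K$ is joined to two non-adjacent nodes $a,b$ of $Z$. Choose $a$, $b$ and a path $P$ in $K$ from a neighbour of $a$ to a neighbour of $b$, with $P$ as short as possible. By minimality, any other node of $Z$ with a neighbour on $P$ is adjacent to both $a$ and $b$, and there is at most one such node. If there is none, then $Z\cup P$ is a theta. If there is one, say $c$, then $c$ has three neighbours on the cycle $(Z-c)\cup P$. Both are impossible.

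So $K$ is joined to $Z$ either at one node or at two adjacent nodes $u,v$. In the first case $K$ is a tail, since a nearest node of degree $3$ in $K$ would give $\widetilde D_n$. In the second case we call $uv$ a \emph{rung}. A shortest path through $K$ then completes $uv$ to a second cycle, and by (P3) one of the two cycles is a square.

The rungs of a cycle are disjoint, and by Lemma~\ref{lem:tails}(2) a cycle with two rungs is a square. Hence $\Gamma$ consists of a chain of cycles $Z_0,\dots,Z_j$ together with independent tails, where consecutive cycles share a rung and $Z_1,\dots,Z_{j-1}$ are squares. We shall use the following observation.
\begin{enumerate}
\item[$(\dagger)$] If two consecutive squares have rows $u_1u_2u_3$ and $v_1v_2v_3$, with common rung $u_2v_2$, then $u_1$ and $u_3$ do not both have degree $3$.
\end{enumerate}
Indeed, otherwise $u_1$, $u_3$ and their neighbours span $\widetilde D_6$. In particular $j\le2$. The case $j=0$ is Lemma~\ref{lem:unicyclic}.

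\medskip\noindent\emph{Case $j=2$.}
Let $u_1v_1$ and $u_2v_2$ be the rungs, with $u_1$ adjacent to $u_2$. Then $Z_2-v_2$ is a tail of length at least $3$ on $Z_0$, so $Z_0$ is a square or a pentagon. It carries no further tail, by $(\dagger)$ or by Lemma~\ref{lem:tails}(2). The same holds for $Z_2$.

Take $u_2v_2$ negative and the other edges of $Z_1$ positive. Eliminate the $l\le3$ remaining nodes of $Z_0$ and the $l'\le3$ remaining nodes of $Z_2$. In terms of the vectors $u_i\pm v_i$, the form splits into positive multiples of
\[
\begin{pmatrix}2/(l+1)&-1\\-1&2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}2&-1\\-1&2/(l'+1)\end{pmatrix}.
\]
Both are positive semidefinite.

\medskip\noindent\emph{Case $j=1$.}
Let $uv$ be the rung, let $Z_0=uvv'u'$ be a square, and let $Z_1$ have length $m$. Each of $u'$ and $v'$ is a tail on $Z_1$, so $m\le7$. If $m\ge6$, then $\Gamma$ has no further nodes, by Lemma~\ref{lem:tails}.

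Let $m=5$. A tail attached to $Z_1$ has length at most $2$, and its foot is the node opposite the rung. Together with a tail at $u'$ or $v'$ it would give $\widetilde D_7$. Tails of lengths $r\ge s$ at $u'$ and $v'$, with $r\ge1$, give $T(r,1+s,4)$. So $(r,s)$ is bounded by $(2,0)$ or by $(1,1)$.

Let $m=4$, and use the notation of $(\dagger)$. Up to symmetry, the tails are attached at $u_1$ and $v_1$, or at $u_1$ and $v_3$. Let their lengths be $r\ge s\ge0$. In the first position we find $T(r,1+s,3)$, so $s\ge1$ forces $r=s=1$. In the second we find $T(r,1,3+s)$, so $(r,s)$ is bounded by $(2,1)$.

Thus $\Gamma$ is a subdiagram of one of the diagrams in the table below. In each of them the two components $K_1,K_2$ left by deleting $u$ and $v$ have type $A$ or $D_5$. Let $a_i$ and $a_i'$ be the diagonal entries of the inverse Cartan matrix of $K_i$ at the neighbours of $u$ and $v$, and let $b_i$ be the absolute value of the corresponding off-diagonal entry. By (P2), eliminating $K_1$ and $K_2$ leaves a $2\times2$ matrix with diagonal entries $2-a_1-a_2$ and $2-a_1'-a_2'$, and with off-diagonal entry $\pm(1-b_1-b_2)$. The last column lists the two diagonal entries and the absolute value of the off-diagonal one.
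\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
\text{diagram}&a_1,a_1',b_1&a_2,a_2',b_2&\text{result}\\\hline
m=l+2\le7,\text{ no tails}&\frac23,\frac23,\frac13&\frac l{l+1},\frac l{l+1},\frac1{l+1}&\frac{l+4}{3l+3},\frac{l+4}{3l+3},\frac{2l-1}{3l+3}\\
m=5,\text{ tail of length 2 on }Z_1&\frac23,\frac23,\frac13&\frac54,\frac54,\frac34&\frac1{12},\frac1{12},\frac1{12}\\
m=5,\ (r,s)=(2,0)&\frac65,\frac45,\frac35&\frac34,\frac34,\frac14&\frac1{20},\frac9{20},\frac3{20}\\
m=5,\ (r,s)=(1,1)&\frac65,\frac65,\frac45&\frac34,\frac34,\frac14&\frac1{20},\frac1{20},\frac1{20}\\
m=4,\ (1,1)\text{ at }u_1,v_1&\frac65,\frac65,\frac45&\frac23,\frac23,\frac13&\frac2{15},\frac2{15},\frac2{15}\\
m=4,\ (2,1)\text{ at }u_1,v_3&\frac65,\frac45,\frac35&\frac34,1,\frac12&\frac1{20},\frac15,\frac1{10}
\end{array}
\]
All the resulting matrices are positive semidefinite.
\end{proof}

\subsection{Wheels}
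The following lemma completes the proof of Proposition~\ref{prop:diagrams}.

\begin{lemma}
Proposition~\ref{prop:diagrams} holds if some node $x$ outside a cycle $Z$ has two or more neighbours on $Z$.
\end{lemma}
\begin{proof}
Exactly two neighbours would give a theta. So $x$, like any other such node, has three neighbours on $Z$. Call those of $x$ $v_1,v_2,v_3$. By (P3) each edge $xv_i$ lies on a square. Hence two of the three arcs of $Z$ have two edges, say $v_1rv_3$ and $v_3r'v_2$. The third arc forms a cycle with $x$, on which $r$ and $r'$ are independent tails with feet at distance $2$. By Lemma~\ref{lem:tails}(2), the third arc is $v_1pv_2$ or $v_1pp'v_2$.

Suppose first that $Z$ is a hexagon. Only $p$, $r$ and $r'$ can have further neighbours. If one node is adjacent to all three, then $\Gamma$ is the cube. Otherwise each further neighbour has just one neighbour on $Z$. Two such nodes would be independent tails, against Lemma~\ref{lem:tails}(2), or adjacent, giving a theta. By Lemma~\ref{lem:tails}(1), $\Gamma$ is therefore the wheel $Z\cup\{x\}$ with at most one pendant node, say at $p$.

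The signed adjacency matrix $A$ of the cube with non-orientable faces satisfies $A^2=3$. So its Cartan matrix $2-A$ is positive definite, with inverse $2+A$. The wheel is obtained from the cube by deleting a neighbour of $p$. Hence its inverse Cartan matrix has diagonal entry $2-\frac12$ at $p$. As this is less than $2$, adding the pendant node preserves definiteness.

Now suppose that $Z$ is a heptagon. If $p$ has a further neighbour $y$, then (P3), applied to $pv_1$, shows that $y$ is adjacent to $r$. The third neighbour of $y$ on $Z$ must be $r'$. But then $pp'v_2$, $pv_1xv_2$ and $pyr'v_2$ form a theta. So, by symmetry, only $r$ and $r'$ can have further neighbours. As before, $\Gamma$ is the wheel with at most one pendant node, say at $r$.

We may assume that the pendant node is present, and that $xv_3$ and $pp'$ are the only negative edges. The vector with entry $2$ at $r$ and $v_1$, entry $0$ at $p'$, and entry $1$ elsewhere lies in the radical. So it suffices to consider $\Gamma-r$. This is an isolated node together with a square and a pentagon sharing an edge, which is covered by the first row of the table.
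\end{proof}

\section{Amalgams that are not of positive type}\label{sec:negative}
\subsection{Finite fields}
In this subsection $k$ is finite of characteristic $p$, and $\amG$ is signed.

\begin{lemma}\label{lem:centre}
Let $J$ be an affine subdiagram of $\Gamma$ with all edges positive, and let $\zeta=(\zeta_i)_{i\in J}$ be its primitive positive null vector. Then in every finite completion $F$ of $\amG$ we have $\prod_{i\in J}d_i(a)^{\zeta_i}=1$ for all $a\in k^*$.
\end{lemma}
\begin{proof}
Choose a node $0\in J$ with $\zeta_0=1$. Let $\Delta$ be the finite root system with diagram $J-\{0\}$, with simple roots $\beta_i$ and highest root $\vartheta=\sum_{i\ne0}\zeta_i\beta_i$. Put $A=k[t,t^{-1}]$.

Since $J$ has no triangles, it is $3$-spherical. By the Curtis-Tits theorem, in the form proved in~\cite{Al1} (see also~\cite{AM}), the Steinberg group of type $J$ over $k$ is then the universal completion of its Steinberg groups of rank at most $2$. This group is $\St_\Delta(A)$, where the root group of the node $0$ is $x_{-\vartheta}(kt)$; see~\cite{Ti,Al2}. So, in the usual notation, there is a homomorphism $f\colon\St_\Delta(A)\to F$ with
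\[
f(h_{\beta_i}(a))=d_i(a)\quad(i\ne0),\qquad f\bigl(h_{-\vartheta}(at)h_{-\vartheta}(t)^{-1}\bigr)=d_0(a).
\]
The Steinberg symbols, defined by $h_{-\vartheta}(uv)=\{u,v\}h_{-\vartheta}(u)h_{-\vartheta}(v)$, are central and bimultiplicative, and they are trivial over a finite field~\cite{St}. In particular $h_{-\vartheta}(a)=\prod_{i\ne0}h_{\beta_i}(a)^{-\zeta_i}$. Hence
\[
\prod_{i\in J}d_i(a)^{\zeta_i}=f(\{a,t\}).
\]

By the commutator relations, $\mathfrak a=\{c\in A\mid f(x_\beta(c))=1\}$ is an ideal that does not depend on $\beta$. It has finite index, and $f$ factors through $\St_\Delta(A/\mathfrak a)$. In the finite ring $A/\mathfrak a$ write $t=t't''$, where the order of $t'$ is prime to $p$ and that of $t''$ is a power of $p$. Then $\{a,t''\}=1$, because $a$ has order prime to $p$. The ring $k[t']$ is a product of finite fields, and $\St_\Delta$ respects finite products of rings. So $\{a,t'\}=1$ as well.
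\end{proof}

\begin{proposition}\label{prop:finite}
If $C$ is not positive semidefinite, then every finite completion of $\amG$ is trivial.
\end{proposition}
\begin{proof}
Let $\Gamma_0$ be a minimal subdiagram whose Cartan matrix is not positive semidefinite. It is connected. By Proposition~\ref{prop:diagrams} it contains an orientable affine subdiagram $J$, and after switching we may assume that all edges of $J$ are positive. Let $\zeta$ and $0\in J$ be as in Lemma~\ref{lem:centre}. Write $e_i$ for the standard basis of $\ZZ^I$.

If $\zeta$ were in the radical of $\Gamma_0$, then deleting the node $0$ would contradict minimality. So $\Gamma_0$ has a node $v\notin J$ such that $\ell=C(\zeta,e_v)$ is not zero.

We claim that $|\ell|\le2$. The vector $\vartheta=\zeta-e_0$ has norm $2$. The form is positive semidefinite on $\Gamma_0-\{0\}$, so $|C(\vartheta,e_v)|\le2$. Suppose that $|\ell|\ge3$. Then $v$ is adjacent to $0$, and one of $e_v\pm\vartheta$ is isotropic, hence in the radical of $\Gamma_0-\{0\}$. For a neighbour $i\in J$ of $0$ we have $C(\vartheta,e_i)=1$. So $v$ is adjacent to $i$ too, which gives a triangle. This proves the claim.

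Since $|k^*|\ge3$, there is $a\in k^*$ with $a^\ell\ne1$. The element $\prod_{i\in J}d_i(a)^{\zeta_i}$ conjugates $x_v(1)$ to $x_v(a^\ell)$. In a finite completion this element is trivial by Lemma~\ref{lem:centre}. So $x_v(a^\ell-1)=1$, and Lemma~\ref{lem:collapse} applies.
\end{proof}

\subsection{Infinite fields}
Now $k$ is infinite and $\amG$ is arbitrary. We use the following case of a theorem of Borel and Tits~\cite[Th\'eor\`eme 10.3]{BT}. Every irreducible finite-dimensional representation of $\SL_2(k)$ over an algebraically closed field $K$ is, projectively, a tensor product of rational representations twisted by field embeddings $k\to K$.

\begin{proposition}\label{prop:infinite}
If $\amG$ has a non-trivial completion inside $\GL_N(K)$ for some field $K$, then $\amG$ is of positive type.
\end{proposition}
\begin{proof}
We may assume that $K$ is algebraically closed. Put $X=\Hom(k^*,K^*)\otimes\QQ$, written additively, with $\Aut(k)$ acting on the right by composition. The elements $d_i(a)$ all commute. Triangularizing them, we obtain a finite set $\mathcal X\subseteq X^I$ of weights $\chi=(\chi_i)$.

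The element $n_i$ inverts $d_i(b)$. It centralizes $d_j(b)$ if $j\ne i$ is not adjacent to $i$, and it conjugates $d_j(b)$ to $d_j(b)\,d_i(\sigma_{ij}b)^{\sg_{ij}}$ if $j$ is adjacent to $i$. So $\mathcal X$ is permuted by the involution
\begin{equation}\label{eq:refl}
\chi_i\mapsto-\chi_i,\qquad \chi_j\mapsto\chi_j+\sg_{ij}\,\chi_i\sigma_{ij}\quad(j\text{ adjacent to }i),
\end{equation}
which fixes the other coordinates.

Let $\Lambda_i\le X$ be generated by the $\chi_i$ with $\chi\in\mathcal X$. By~\eqref{eq:refl} we have $\Lambda_i\sigma_{ij}=\Lambda_j$ for adjacent $i,j$. Because $\sigma_{ij}=1$ on a spanning tree, all $\Lambda_i$ equal a single $H$-invariant lattice $\Lambda$. On $\Lambda^*=\Hom(\Lambda,\RR)$, where $H$ acts on the left, define
\[
B_{ij}(f,f')=\sum_{\chi\in\mathcal X}f(\chi_i)f'(\chi_j).
\]
Each $B_{ii}$ is positive definite. Invariance of $\mathcal X$ under~\eqref{eq:refl} shows that $B_{ij}=0$ for distinct non-adjacent nodes, and that
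\[
2B_{ij}(f,f')=-\sg_{ij}\,B_{ii}(f,\sigma_{ij}f')
\]
for adjacent ones. Comparing this with the same formula for $B_{ji}$ gives $B_{ii}(\sigma_{ij}f,\sigma_{ij}f')=B_{jj}(f,f')$. So all $B_{ii}$ equal a single $H$-invariant inner product $B$. For any family $(f_i)_{i\in I}$ in $\Lambda^*$ we get
\begin{equation}\label{eq:pos}
2\sum_iB(f_i,f_i)-\sum_{(i,j)}\sg_{ij}B(f_i,\sigma_{ij}f_j)=2\sum_{\chi\in\mathcal X}\Bigl(\sum_if_i(\chi_i)\Bigr)^2\ge0,
\end{equation}
where $(i,j)$ runs over the ordered adjacent pairs.

As $\SL_2(k)$ is perfect, $\phi_i$ has a non-trivial composition factor. By the theorem of Borel and Tits, two of its weights differ by a non-zero multiple of a field embedding $\iota\colon k\to K$. So $\Lambda$ contains a non-zero multiple of $\iota$.

If $h\in H$ acts trivially on $\Lambda$, then $h(a)^m=a^m$ for some $m\ge1$ and all $a\in k^*$. The multiplicative group of the fixed field of $h$ then has finite index in $k^*$. Since $k$ is infinite, this forces $h=1$. So $H$ acts faithfully on a lattice and preserves an inner product, and therefore $H$ is finite.

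By Artin's theorem, the elements of a finite group of automorphisms of an infinite field are algebraically independent~\cite[VI.12]{La}. Hence the elements $\iota h$ $(h\in H)$ are linearly independent in $X$, and $\Lambda^*$ contains the regular representation of $H$. So there is $f\in\Lambda^*$ whose $H$-translates are orthonormal for $B$. Given real numbers $z_{(i,h)}$, substitute $f_i=\sum_hz_{(i,h)}h^{-1}f$ in~\eqref{eq:pos}. The left hand side becomes ${}^tz\,C\,z$. Thus $C$ is positive semidefinite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:negative}}
The image of a representation of the universal completion is a completion of $\amG$. If $k$ is infinite, it is trivial by Proposition~\ref{prop:infinite}. If $k$ is finite and $\amG$ is signed, it is a finitely generated linear group, hence residually finite by Malcev's theorem. It is then trivial by Proposition~\ref{prop:finite}. \qed

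\medskip
We close by recording where the hypotheses are used. The absence of triangles is needed only in the converse for finite fields, that is, in Proposition~\ref{prop:diagrams}, Lemma~\ref{lem:centre} and the bound $|\ell|\le2$. The condition $|k|\ge4$ enters through Lemma~\ref{lem:collapse} and the choice of $a$ in Proposition~\ref{prop:finite}. Finally, one cannot keep the centre in Theorem~\ref{thm:positive}: by Lemma~\ref{lem:centre}, the universal completion of an orientable affine signed amalgam over a finite field is not residually finite.

\end{document}
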